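\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\title{\bf Edges and cusps of quadratic vector equations\\ from uniqueness of the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ be the solution with positive imaginary part of $-\frac1m=z+a+Sm$, where $S$ is an integral operator with a symmetric non-negative kernel. Ajanki, Erd\H{o}s and Kr\"uger proved, under three conditions on $a$ and $S$, that $m$ is the Stieltjes transform of a $1/3$-H\"older continuous density whose only singularities are finitely many square root edges and cubic root cusps.

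We give a short proof of their theorem under the same conditions. Near a singularity the solutions form a holomorphic curve on which $z=\tau\pm t^k$. Unless $\pm t^k$ is $t^2$, $-t^2$ or $-t^3$, this curve carries two solutions with positive imaginary part for the same $z$, which is impossible. The proof needs no stability estimate and no approximate cubic equation.
\end{abstract}

\noindent{\bf AMS Subject Classification:} \texttt{45G10}, \texttt{47J07}, \texttt{60B20}.

\section{Introduction}

Fix real numbers $a_i$ and non-negative numbers $s_{ij}=s_{ji}$. For every $z$ in the upper half-plane $\Cp$, exactly one vector $m(z)\in\Cp^N$ satisfies
\begin{equation}\label{finite}
-\frac1{m_i}\,=\,z+a_i+\sum_{j=1}^N s_{ij}m_j\,,\qquad i=1,\dots,N\,.
\end{equation}
This system and its analogue on a general measure space describe the resolvent of a large Hermitian random matrix whose independent entries have variances $s_{ij}$. The boundary values of $\im m$ on the real line give the limiting density of eigenvalues. Ajanki, Erd\H{o}s and Kr\"uger \cite[Theorem 2.6]{AEK} showed that this density can approach zero in only two ways: as a square root at an edge of its support, or as a cubic root at an interior cusp. This paper contains a new proof of that theorem.

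After bounding $m$, the proof in \cite{AEK} has two stages. First, a spectral gap estimate and a bound on the inverse of the linearized equation lead to H\"older continuity of $\im m$, and then of $m$. Second, this continuity is used to derive an approximate cubic equation for the increment of $m$ at a singularity. One has to show that its two leading coefficients do not vanish together, to estimate the error term and separately its imaginary part, and to select the correct root on each side. The quantitative theory in \cite{AEKmem} and the extension to von Neumann algebras in \cite{AltEK} also rest on a cubic equation. So does the classification of edges and cusps in the recent work of Huang, Su and Xu \cite{HSX} on non-symmetric finite systems, where Puiseux series are used for the boundary regularity.

We replace both stages by the following argument. Take any limit point $w$ of $m(z)$ as $z$ approaches a real number $\tau$. If the linearization at $w$ is invertible, then $m$ continues analytically across $\tau$. If not, then $w$ is real and the kernel is spanned by a positive function. The solutions near $(\tau,w)$ then form a curve $(\tau\pm t^k,M(t))$ with $k\ge2$, and $\im M(t)$ has the sign of $\im t$. By uniqueness of the solution, a small point of $\Cp$ has at most one preimage in $\Cp$ under $t\mapsto\pm t^k$. This leaves
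\[
t^2\quad\text{(right edge)}\,,\qquad -t^2\quad\text{(left edge)}\,,\qquad -t^3\quad\text{(cusp)}\,.
\]
The one preimage that exists is automatically the correct branch. We obtain an exact local formula for $m$, from which all assertions of the theorem, including the H\"older continuity, can be read off. Only the first derivative of the equation is ever computed.

Several ingredients are known. The operator $F$, its use in the linearization, and the a priori bound in Section~\ref{sec:bound} are from \cite{AEK}; we prove what we need of them. Uniqueness is well known \cite{HRS,KLW}, and our proof is a shortened form of the hyperbolic contraction argument in \cite{AEK,KLW}. For scalar equations, $z$ is an explicit function of the solution, and edges and cusps have long been studied through its critical points; see Silverstein and Choi \cite{SC}, Biane \cite{Biane}, and Hachem, Hardy and Najim \cite{HHN}. Parametrizing solutions along a one-dimensional kernel is a standard device of bifurcation theory \cite{CR}. Together with Perron--Frobenius theory, a similar reduction gives the square root singularity of positive systems in the Drmota--Lalley--Woods theorem; see \cite[Section VII.6]{FS} and \cite{Mor}. We are not aware of an earlier use of uniqueness to bound the order of the singularities of \eqref{finite}.

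Like the theorem itself, our argument concerns fixed data $a$ and $S$. Its constants come from compactness, so it does not replace the estimates of \cite{AEKmem,AltEK}, which are uniform in the data and are needed for local laws.

\section{Main result}\label{sec:main}

Let $(\X,\mu)$ be a probability space. (A finite non-zero measure can be normalized by rescaling the kernel $s$ below.) Let $\B$ be the Banach algebra of bounded measurable functions $u:\X\to\C$, with norm $\norm{u}:=\sup_x|u_x|$. Functions that agree almost everywhere are not identified in $\B$. We write $\avg{u}:=\int u\,\dd\mu$, and $\norm{\cdot}_2$ for the norm and the operator norm on $L^2=L^2(\mu)$.

The data are a real function $a\in\B$ and a bounded measurable kernel $s_{xy}=s_{yx}\ge0$. With $(Su)_x:=\int s_{xy}u_y\,\mu(\dd y)$, the \emph{quadratic vector equation} (QVE) for $m\in\B$ reads
\begin{equation}\label{QVE}
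-\frac1m\,=\,z+a+Sm\,.
\end{equation}
The right hand side is bounded, so every solution has $\inf|m|>0$. Taking imaginary parts gives
\begin{equation}\label{imQVE}
\im m\,=\,|m|^2\,(\im z+S\im m)\,.
\end{equation}
The objects in the theorem are defined by the following standard fact, which we prove in Appendix~\ref{app}.

\begin{proposition}[Existence and uniqueness]\label{prp:exist}
For each $z\in\Cp$ the QVE has exactly one solution $m(z)\in\B$ with values in $\Cp$. The map $m:\Cp\to\B$ is holomorphic, and
\[
m_x(z)\,=\,\int_\R\frac{v_x(\dd\tau)}{\tau-z}
\]
for unique probability measures $v_x$, all supported in one compact interval.
\end{proposition}

The assumptions are those of \cite{AEK}. Here $S_x$ is the function $y\mapsto s_{xy}$.
\begin{enumerate}
\item[\bf(A)] There is a bounded measurable kernel $r_{xy}=r_{yx}\ge0$ with $\rho:=\inf_x\int r_{xy}\,\mu(\dd y)>0$ and $s_{xy}\ge\int r_{xu}r_{uy}\,\mu(\dd u)$ for all $x,y$.
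\item[\bf(B)] For some $K\ge1$ the kernel of $S^K$ has a positive infimum.
\item[\bf(C)] $\displaystyle\lim_{\varepsilon\downarrow0}\,\inf_x\int\frac{\mu(\dd y)}{\varepsilon+(a_x-a_y)^2+\norm{S_x-S_y}_2^2}\,=\,\infty$.
\end{enumerate}

\begin{theorem}[Regularity and singularities, {\cite[Theorem 2.6]{AEK}}]\label{thm}
Assume {\bf(A)}, {\bf(B)} and {\bf(C)}. Then $v_x(\dd\tau)=v_x(\tau)\dd\tau$ for a function $v:\R\to\B$ with
\[
\sup_{\tau_1\neq\tau_2}\frac{\norm{v(\tau_1)-v(\tau_2)}}{|\tau_1-\tau_2|^{1/3}}\,<\,\infty\,.
\]
The set $\mathfrak S:=\{\tau:v_x(\tau)>0\}$ does not depend on $x$ and is a finite union of open intervals. The function $v:\R\setminus\partial\mathfrak S\to\B$ is real analytic. For each $\tau\in\partial\mathfrak S$ there is a real $c\in\B$ with $\inf c>0$ such that one of the following holds, uniformly in $x$.
\begin{description}
\item[Cusp] The point $\tau$ is a common endpoint of two components of $\mathfrak S$, and
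\[
v_x(\tau+\omega)\,=\,c_x|\omega|^{1/3}+\ord(|\omega|^{2/3})\,,\qquad\omega\to0\,.
\]
\item[Edge] The point $\tau$ is an endpoint of exactly one component of $\mathfrak S$, and
\[
v_x(\tau\pm\omega)\,=\,c_x\,\omega^{1/2}+\ord(\omega)\,,\qquad\omega\downarrow0\,,
\]
with the sign $+$ at a left endpoint and $-$ at a right endpoint.
\end{description}
\end{theorem}

Our main tool is the holomorphic implicit function theorem \cite[Chapter X]{Dieu}. Let $E,E'$ be complex Banach spaces and let $\Psi$ be an $E'$-valued holomorphic map near $(0,p)\in\C\times E$. Suppose that $\Psi(0,p)=0$ and that the derivative in the second variable is bijective there. Then the zeros of $\Psi$ in some neighborhood of $(0,p)$ form the graph of a holomorphic function $P$ on a disc around $0$.

For us, $E$ and $E'$ are products of copies of $\C$ and $\B$. If $p$ is real and $\Psi$ commutes with complex conjugation, then local uniqueness gives $P(\bar t)=\overline{P(t)}$. We call such a function \emph{real}; its Taylor coefficients are real. Since $|\im t^j|\le j|t|^{j-1}|\im t|$, every real holomorphic function $M$ with values in $\B$ satisfies
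\begin{equation}\label{imM}
\im M(t)\,=\,(\im t)\,\bigl(M'(0)+\ord(|t|)\bigr)\,,\qquad t\to0\,,
\end{equation}
where the error is measured in the norm of $\B$.

\section{Boundedness of the solution}\label{sec:bound}

In this section we find a limit point of $m$ at each real number. We assume {\bf(A)}, {\bf(B)} and {\bf(C)} until the end of Section~\ref{sec:sing}. For $w\in\B$ define the self-adjoint operator $F_w$ on $L^2$ by
\[
F_wu\,:=\,|w|\,S(|w|u)\,.
\]

\begin{proposition}[Limit points]\label{prp:limit}
For every $\tau\in\R$ there are $z_n\in\Cp$ with $z_n\to\tau$ such that $m(z_n)$ converges in $\B$. The limit $w$ solves the QVE at $\tau$ and satisfies $\im w\ge0$ and $\norm{F_w}_2\le1$.
\end{proposition}

The proof uses two lemmas. They depend neither on the three assumptions nor on Proposition~\ref{prp:exist}.

\begin{lemma}[Norm of $F$]\label{lmm:F}
If $m\in\B$ solves the QVE at $z\in\Cp$ and $\im m\ge0$, then $\inf\im m>0$ and $\norm{F_m}_2<1$.
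\end{lemma}

\begin{proof}
The first claim follows from \eqref{imQVE}. The same identity and $\im m\le|m|$ give
\begin{equation}\label{theta}
|m|^2\,S\im m\,\le\,\theta\im m\,,\qquad\theta:=1-(\im z)\inf|m|<1\,.
\end{equation}
Thus $Fg\le\theta g$ for $F:=F_m$ and $g:=\im m/|m|$. We apply the Schur test: by the Cauchy--Schwarz inequality $|Fu|^2\le(Fg)\,F(|u|^2/g)$, so
\[
\norm{Fu}_2^2\,\le\,\theta\,\avg{g\,F(|u|^2/g)}\,=\,\theta\,\avg{(Fg)\,|u|^2/g}\,\le\,\theta^2\norm{u}_2^2\,.\qedhere
\]
\end{proof}

\begin{lemma}[Compactness]\label{lmm:compact}
Let $m_n\in\B$ solve the QVE at $z_n$. If $z_n\to z$ and $\sup_n\norm{m_n}<\infty$, then a subsequence of $(m_n)$ converges in $\B$ to a solution at $z$.
\end{lemma}

\begin{proof}
Pass to a subsequence that converges weakly in $L^2$. Then $Sm_n$ converges at every point of $\X$, and by \eqref{QVE} so does $1/m_n$. As the $m_n$ are uniformly bounded, they converge pointwise to some $w\in\B$. Dominated convergence gives $\norm{S(m_n-w)}\le(\sup s)\avg{|m_n-w|}\to0$. Hence $w$ solves the QVE at $z$, and $m_n-w=m_nw\,(z_n-z+S(m_n-w))\to0$ in $\B$.
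\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:limit}]
By the two lemmas and the continuity of $w\mapsto\norm{F_w}_2$ on $\B$, it suffices to bound $m=m(z)$ uniformly for $z\in\Cp$ with $|z|\le|\tau|+1$. We follow \cite[Section 4]{AEK}. Let $R$ be the operator with kernel $r$. Lemma~\ref{lmm:F} and {\bf(A)} give
\[
1\,\ge\,\avg{F_m1}\,=\,\avg{|m|\,S|m|}\,\ge\,\avg{(R|m|)^2}\,\ge\,\avg{R|m|}^2\,\ge\,\rho^2\avg{|m|}^2.
\]
By the QVE, $1/|m|\le C:=|\tau|+1+\norm{a}+\rho^{-1}\sup s$. Hence $S|m|\ge R^2|m|\ge\rho^2/C$, and $\norm{F_m1}_2\le1$ implies $\norm{m}_2\le\Phi:=C/\rho^2$. Subtracting the components $x$ and $y$ of the QVE now yields
\[
|m_y|^{-1}\,\le\,|m_x|^{-1}+|a_x-a_y|+\Phi\,\norm{S_x-S_y}_2\,.
\]
We square, apply the Cauchy--Schwarz inequality, take reciprocals and integrate over $y$:
\[
\int\frac{\mu(\dd y)}{|m_x|^{-2}+(a_x-a_y)^2+\norm{S_x-S_y}_2^2}\,\le\,(2+\Phi^2)\,\Phi^2.
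\]
By {\bf(C)}, this forces $|m_x|^{-2}\ge\varepsilon$ for some $\varepsilon>0$ independent of $x$ and $z$.
\end{proof}

\section{Regularity of the solution}\label{sec:reg}

For each $\tau\in\R$ we fix one choice of $z_n$ and $w$ as in Proposition~\ref{prp:limit}. The solutions of the QVE are the zeros of
\[
G(z,u)\,:=\,z+a+Su+\frac1u\,.
\]
This map is holomorphic near $(\tau,w)\in\C\times\B$. Its derivative at that point is
\begin{equation}\label{defL}
(\zeta,u)\,\mapsto\,\zeta-Lu\,,\qquad L:=w^{-2}-S\,.
\end{equation}
We call $\tau$ \emph{regular} if $L$ is invertible on $\B$, and \emph{singular} otherwise. In this section we treat the regular points and describe $L$ at the singular ones.

\begin{proposition}[Regular points]\label{prp:regular}
If $\tau$ is regular, there is a $\B$-valued holomorphic function $M$ near $0$ with $M(0)=w$ and $m(\tau+\zeta)=M(\zeta)$ for all small $\zeta\in\Cp$. If $w$ is real, then so is $M$.
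\end{proposition}

\begin{proof}
By the implicit function theorem, the zeros of $G$ near $(\tau,w)$ are the points $(\tau+\zeta,M(\zeta))$, where $M$ is holomorphic on a disc, and real if $w$ is. For large $n$ and $z$ close to $z_n$, the point $(z,m(z))$ is such a zero. So $m(\tau+\zeta)=M(\zeta)$ on a non-empty open set, and by the identity theorem on the upper half of the disc.
\end{proof}

To study $L$, note that on $L^2$ it is the difference of an invertible operator and a Hilbert--Schmidt operator. It therefore has closed range and index zero. Moreover, $S$ maps $L^2$ into $\B$. So for $g\in\B$, each $L^2$-solution of $Lu=g$ has exactly one representative that solves this equation in $\B$, namely $w^2(g+Su)$. Thus the Fredholm alternative carries over to $\B$:
\begin{equation}\label{fredholm}
\begin{gathered}
\text{if $\ker L=0$, then $L$ is invertible;}\\
\text{if $w$ is real, then }\ran L=\{g\in\B:\avg{\bar ug}=0\text{ for all }u\in\ker L\}\,.
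\end{gathered}
\end{equation}
We also rewrite the equation $Lu=0$ in terms of $\varphi:=u/|w|$ as
\begin{equation}\label{kernel}
\varphi\,=\,U\,F_w\varphi\,,\qquad U:=w^2/|w|^2.
\end{equation}
Both observations hold for any $w\in\B$ with $\inf|w|>0$.

\begin{lemma}[Positivity]\label{lmm:PF}
\begin{enumerate}
\item[\rm(i)] Either $w$ is real or $\inf\im w>0$.
\item[\rm(ii)] If $\tau$ is singular, then $w$ is real and $\ker L$ is spanned by a real function $h$ with $\inf h>0$ and $\avg{h}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_w$. By {\bf(B)} and $\inf|w|>0$, the kernel of $F^K$ is bounded below by some $\delta>0$. If $g\in\B$ is non-negative and $g=Fg$, then $\delta\avg{g}\le g\le\norm{w}^2(\sup s)\avg{g}$. Hence
\begin{equation}\label{harnack}
g=Fg\ge0\quad\Longrightarrow\quad g=0\ \text{ or }\ \inf g>0\,.
\end{equation}
By \eqref{imQVE} this applies to $g=\im w/|w|$, which proves (i).

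If $\tau$ is singular, then $\ker L\ne0$ by \eqref{fredholm}. Take any non-zero $u\in\ker L$ and put $\varphi=u/|w|$. From \eqref{kernel} we get $\norm{F\varphi}_2=\norm{\varphi}_2>0$. Since $1-F^2$ is positive semidefinite, $F^2\varphi=\varphi$ in $L^2$. Therefore
\[
\norm{\varphi}_2^2\,=\,\avg{\bar\varphi\,F^{2K}\varphi}\,\le\,\avg{|\varphi|\,F^{2K}|\varphi|}\,\le\,\norm{\varphi}_2^2\,.
\]
The kernel of $F^{2K}$ is at least $\delta^2$, so equality forces $\bar\varphi_x\varphi_y\ge0$ for almost all $(x,y)$. After multiplying $u$ by a non-zero constant, we have $\varphi\ge0$ almost everywhere. Then $F\varphi=F|\varphi|\ge0$ everywhere, and \eqref{kernel} gives
\[
|\varphi|=F|\varphi|\,,\qquad\varphi=U|\varphi|
\]
everywhere. By \eqref{harnack}, $\inf|\varphi|>0$, so $U=1$ almost everywhere. This means that $w$ is real almost everywhere, and by (i) everywhere. Hence $U=1$ and $u=|w||\varphi|$ has a positive infimum.

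In particular, every non-zero element of $\ker L$ has non-zero average. So $\ker L$ is one-dimensional.
\end{proof}

\section{Singularities}\label{sec:sing}

We now derive an exact formula for $m$ near a singular point and deduce Theorem~\ref{thm}. Fractional powers of $\zeta\in\Cp\cup\R$ are taken with $\arg\zeta\in[0,\pi]$.

\begin{proposition}[Singular points]\label{prp:singular}
If $\tau$ is singular, there is a real holomorphic $\B$-valued function $M$ near $0$, with $M(0)=w$ and $\inf M'(0)>0$, such that
\begin{equation}\label{normal}
m(\tau+\zeta)\,=\,M(T(\zeta))\qquad\text{for all small }\zeta\in\Cp\,,
\end{equation}
where $T(\zeta)$ is one of the three functions
\begin{equation}\label{three}
\zeta^{1/2},\qquad\ii\,\zeta^{1/2},\qquad\mathrm{e}^{\ii\pi/3}\zeta^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
\textsc{The solution curve:} We solve the system
\begin{equation}\label{system}
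G(z,u)=0\,,\qquad\avg{u-w}=t
\end{equation}
for $(z,u)$ near $(\tau,w)$ in terms of a small $t\in\C$. By \eqref{defL}, its linearization in $(z,u)$ is
\[
\zeta-Lu=g\,,\qquad\avg{u}=b\,.
\]
This has exactly one solution $(\zeta,u)\in\C\times\B$ for each $(g,b)\in\B\times\C$. Indeed, by \eqref{fredholm} and Lemma~\ref{lmm:PF}, the first equation can be solved for $u$ precisely when $\zeta=\avg{hg}$. It then determines $u$ up to a multiple of $h$, which the second equation fixes. For $(g,b)=(0,1)$ the solution is $(0,h)$.

The implicit function theorem thus solves \eqref{system} by real holomorphic functions $z=Z(t)$, $u=M(t)$, with $Z'(0)=0$ and $M'(0)=h$. The function $M$ is injective, because $\avg{M(t)-w}=t$. The function $Z$ is not constant, because for large $n$ it takes the value $z_n\neq\tau$ at $t=\avg{m(z_n)-w}$. Hence
\[
Z(t)\,=\,\tau+\sigma\,t^kq(t)\,,\qquad k\ge2\,,\quad\sigma\in\{+1,-1\}\,,
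\]
where $q$ is real holomorphic and $q(0)>0$. We take $t\,q(t)^{1/k}$ as a new parameter and call it $t$ again. This change is real and has positive derivative at $0$. So $M$ is still real and injective, $\inf M'(0)>0$, and now $Z(t)=\tau+\sigma t^k$.

\medskip
\noindent\textsc{Counting roots:} By \eqref{imM}, all values of $M(t)$ lie in $\Cp$ when $t\in\Cp$ is small. The uniqueness in Proposition~\ref{prp:exist} therefore gives
\begin{equation}\label{key}
M(t)\,=\,m(\tau+\sigma t^k)\qquad\text{for all small $t\in\Cp$ with }\sigma t^k\in\Cp\,.
\end{equation}
Since $M$ is injective, the equation $\sigma t^k=\ii\eta$ has at most one root in $\Cp$ for small $\eta>0$. It has two roots with arguments
\[
\frac{\pi}{2k}\ \text{ and }\ \frac{5\pi}{2k}\quad\text{if }\sigma=+1\,,\qquad\qquad
\frac{3\pi}{2k}\ \text{ and }\ \frac{7\pi}{2k}\quad\text{if }\sigma=-1\,.
\]
The larger argument must be at least $\pi$. Hence $\sigma t^k$ is $t^2$, $-t^2$ or $-t^3$. In each case the corresponding function $T$ in \eqref{three} maps $\Cp$ into $\Cp$ and satisfies $\sigma T(\zeta)^k=\zeta$. Setting $t=T(\zeta)$ in \eqref{key} proves \eqref{normal}.
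\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Propositions~\ref{prp:regular} and~\ref{prp:singular}, formula \eqref{normal} holds at every $\tau\in\R$, with $T(\zeta)=\zeta$ if $\tau$ is regular. So $m$ extends to a continuous map $\Cp\cup\R\to\B$, with $m(\tau)=w$. By Stieltjes inversion, $v_x$ has the density $v_x(\tau)=\pi^{-1}\im m_x(\tau)$. For small real $\omega$ we obtain
\begin{equation}\label{localv}
v(\tau+\omega)\,=\,\pi^{-1}\im M(T(\omega))\,.
\end{equation}
Near $0$, the function $M$ is Lipschitz and $T$ is $1/3$-H\"older continuous. Thus $v:\R\to\B$ is locally $1/3$-H\"older continuous, and uniformly so because its support is compact. The set $\mathfrak S$ is open and bounded, and by Lemma~\ref{lmm:PF}(i) it is independent of $x$.

Let $\tau$ be regular. Then $v$ is real analytic near $\tau$ by \eqref{localv}. If $\inf\im w>0$, then $v$ is positive near $\tau$. Otherwise $w$ and $M$ are real, and $v$ vanishes near $\tau$. In both cases $\tau\notin\partial\mathfrak S$.

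Let $\tau$ be singular. Then \eqref{localv} and \eqref{imM} give
\[
v(\tau+\omega)\,=\,\pi^{-1}\bigl(\im T(\omega)\bigr)\bigl(M'(0)+\ord(|T(\omega)|)\bigr)\,,
\]
and the last factor is positive for small $\omega$. In the three cases of \eqref{three}, $\im T(\omega)$ equals
\[
\max\{-\omega,0\}^{1/2},\qquad\max\{\omega,0\}^{1/2},\qquad\tfrac{\sqrt3}{2}\,|\omega|^{1/3},
\]
respectively. Accordingly, for small $\omega$ the point $\tau+\omega$ lies in $\mathfrak S$ exactly when $\omega<0$, $\omega>0$, or $\omega\ne0$. The first two cases are a right and a left edge, with $c=\pi^{-1}M'(0)$. The third is a cusp, with $c=\frac{\sqrt3}{2\pi}M'(0)$. The error is $\ord(|T(\omega)|^2)$, as claimed.

We conclude that $\partial\mathfrak S$ is the set of singular points, so $v$ is analytic on its complement. Each point of the compact set $\partial\mathfrak S$ is isolated in it. Hence $\partial\mathfrak S$ is finite, and $\mathfrak S$ is a finite union of open intervals.
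\end{proof}

\begin{remark}
Formula \eqref{localv} contains more than the theorem states. On each side of an edge or a cusp, $v$ is a norm convergent power series in $|\omega|^{1/2}$ or $|\omega|^{1/3}$, respectively.
\end{remark}

\appendix
\section{Existence and uniqueness}\label{app}

Of the preceding arguments we use here only \eqref{imQVE}, \eqref{imM}, Lemmas~\ref{lmm:F} and~\ref{lmm:compact}, and the observations \eqref{fredholm} and \eqref{kernel}. None of them relies on Proposition~\ref{prp:exist}.

\begin{proof}[Proof of Proposition~\ref{prp:exist}]
\textsc{Uniqueness:} Let $m$ and $\tilde m$ be $\Cp$-valued solutions at $z\in\Cp$, and put $g:=(\im m\,\im\tilde m)^{1/2}$. By Lemma~\ref{lmm:F}, $\lambda:=\norm{(m-\tilde m)/g}$ is finite. The QVE gives $m-\tilde m=m\tilde m\,S(m-\tilde m)$. By the Cauchy--Schwarz inequality and \eqref{theta} for both solutions,
\[
|m-\tilde m|\,\le\,\lambda\,|m||\tilde m|\,Sg\,\le\,\lambda\,\bigl(|m|^2S\im m\bigr)^{1/2}\bigl(|\tilde m|^2S\im\tilde m\bigr)^{1/2}\,\le\,\lambda\,(\theta\tilde\theta)^{1/2}g\,,
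\]
with $\theta,\tilde\theta\in[0,1)$. Hence $\lambda=0$.

\medskip
\noindent\textsc{Existence:} Let $\Omega$ be the set of $z\in\Cp$ at which an $\Cp$-valued solution $m(z)$ exists. With $t=-1/z$ the QVE becomes $m=t\,(1+am+mSm)$. The implicit function theorem at $(t,m)=(0,0)$ gives a real holomorphic solution $M(t)=t+\ord(|t|^2)$. By \eqref{imM} it is $\Cp$-valued for small $t\in\Cp$. So $\Omega$ contains all $z\in\Cp$ of large modulus, and for these
\begin{equation}\label{infinity}
m(z)\,=\,M(-1/z)\,.
\end{equation}

The QVE implies $\norm{m(z)}\le1/\im z$ on $\Omega$, so $\Omega$ is closed in $\Cp$ by Lemmas~\ref{lmm:compact} and~\ref{lmm:F}. If $z\in\Omega$ and $w=m(z)$, then $\norm{F_w}_2<1$, so $L$ is invertible by \eqref{kernel} and \eqref{fredholm}. The implicit function theorem continues $w$ to a holomorphic family of solutions near $z$. They are $\Cp$-valued because $\inf\im w>0$. Thus $\Omega$ is open, and by uniqueness $m$ is holomorphic on it. As $\Cp$ is connected, $\Omega=\Cp$.

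\medskip
\noindent\textsc{Representation:} By Nevanlinna's theorem \cite[Chapter 3]{Akh}, a holomorphic function $f:\Cp\to\Cp$ with $\ii\eta f(\ii\eta)\to-1$ as $\eta\to\infty$ is the Stieltjes transform of a unique probability measure. By \eqref{infinity} this applies to each $m_x$. The same formula extends $m$ continuously, with real values, to all $\tau\in\R$ outside a compact interval. By Stieltjes inversion, this interval supports every $v_x$.
\end{proof}

\end{document}
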